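\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Rnn{\R^{n\times n}}
\newcommand\calD{\mathcal{D}}
\newcommand\calE{\mathcal{E}}
\newcommand\calH{\mathcal{H}}
\newcommand\Dloc{\calD_{\mathrm{loc}}}
\newcommand\weakto{\rightharpoonup}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Existence in Data-Driven finite elasticity]{A Short Proof of Existence in Data-Driven Finite Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conti, M\"uller and Ortiz proved that the Data-Driven problem of finite elasticity has a strong solution if the material data set is $(p,q)$-coercive and locally div-curl-closed and the infimum of the deviation from the data is zero. We give a short and elementary proof under the same hypotheses. The a priori bound comes from integrating one pointwise inequality, after the loads and boundary data have been removed by subtracting an admissible state. The passage from local to global closedness, originally a blow-up argument, comes from applying Fubini's theorem to a penalized cell problem.
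\end{abstract}

\maketitle

\section{Introduction}

In \cite{CMO20}, Conti, M\"uller and Ortiz set up a Data-Driven theory of finite elasticity, building on the computational scheme of \cite{KO16} and on their analysis of the geometrically linear case \cite{CMO18}. The theory postulates no stress-strain law. It starts from a set $\Dloc$ of pairs $(F,P)$ of deformation gradients and first Piola-Kirchhoff stresses, and from the set $\calE$ of fields that are compatible and in equilibrium. The problem is
\begin{equation}\label{eqproblem}
    \inf_{(F,P)\in\calE}\int_\Omega\psi(F(x),P(x))\,dx ,
\end{equation}
where $\psi$ measures the deviation from $\Dloc$. Their main result \cite[Th.~5.5]{CMO20} states that, if $\Dloc$ is $(p,q)$-coercive and locally div-curl-closed and the infimum is zero, then some element of $\calE$ takes values in $\Dloc$ almost everywhere.

The purpose of this note is to give a simpler proof of that theorem, which appears below as Theorem~\ref{theoexistence}. The setting, recalled in Section~\ref{secgeneral}, is unchanged. As in \cite{CMO20}, we show that a minimizing sequence is compact and then that its limit takes values in $\Dloc$, but we use different arguments for both steps.

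Compactness is proved in Section~\ref{seccompact}. In \cite[Lemmas~3.3 and~3.4]{CMO20} the work of the loads and boundary data is estimated by means of normal traces, and the result enters a chain of estimates coupling the admissible and the material states. We subtract the first term of the sequence instead. The work integral of the difference is exactly zero, and the bound follows from one pointwise inequality. The orthogonality used here is the classical principle of virtual work; for its role in linear Data-Driven problems see \cite[Lemma~2.1]{CMO18} and \cite{GLS26}. Pointwise coercivity conditions of the same kind are used for viscous fluids in \cite{LSS23}. Moment equilibrium passes to the limit by the integration by parts behind the simplest case of the div-curl Lemma of Murat and Tartar \cite{Murat78,Tartar79}.

The main simplification is in Section~\ref{secclosed}. The closedness hypothesis concerns only sequences with constant limits, and it has to be extended to arbitrary limits. In \cite[Prop.~4.4]{CMO20} this is done by the blow-up method \cite{FM92}. The divergence and the curl are represented by auxiliary fields, six densities are combined into a sequence of measures, the limit measure is differentiated, and a diagonal sequence is constructed at almost every point. Related localization results, in the language of Young measures, can be found in \cite{FM99,Prosinski}. We do not localize at any point. We define functions $\phi_m$ that increase to $+\infty$ outside $\Dloc$, and show by Fubini's theorem that their integrals along the limit are bounded independently of $m$. No measures, Lebesgue points or diagonal sequences occur. The ingredients are known in other contexts: the $\phi_m$ are Moreau-Yosida approximations \cite[Ch.~9]{DalMaso}, and integration over the center of a rescaling is used in the multiscale analysis of Alberti and M\"uller \cite{AM01} and in periodic unfolding \cite{CDG02}.

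The two steps are combined in Section~\ref{secexistence}. Besides elementary integration theory and weak compactness, the proof uses only Poincar\'e's inequality and Rellich's theorem. The monotonicity criteria and examples of \cite[Sect.~4.2--4.4]{CMO20} serve to verify the hypotheses for particular materials. They play no part in the proof of the theorem and are not revisited. As in \cite{CMO20}, the case of a positive infimum is not treated.

\section{General formulation}\label{secgeneral}

All the notions in this section are taken from \cite{CMO20}.

\begin{assumption}\label{assgeneral}
The set $\Omega\subseteq\R^n$ is a bounded connected open Lipschitz set. The sets $\Gamma_D\ne\emptyset$ and $\Gamma_N$ are disjoint and relatively open in $\partial\Omega$, their closures cover $\partial\Omega$, and their relative boundaries are $\calH^{n-1}$-null. The exponents $p,q\in(1,\infty)$ obey $1/p+1/q=1$. The data are $f\in L^q(\Omega;\R^n)$, $g_D\in W^{1/q,p}(\partial\Omega;\R^n)$ and $h_N\in W^{-1/q,q}(\partial\Omega;\R^n)$.
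\end{assumption}

Here $W^{1/q,p}(\partial\Omega;\R^n)$ is the space of traces of $W^{1,p}(\Omega;\R^n)$, and $W^{-1/q,q}(\partial\Omega;\R^n)$ is its dual. For $\zeta=(F,P)$ in $Z:=\Rnn\times\Rnn$ we write
\[
    e(\zeta):=|F|^p+|P|^q,\qquad Q(\zeta):=F\cdot P=\sum_{i,j}F_{ij}P_{ij}.
\]
For a bounded open set $\omega\subseteq\R^n$, the phase space is
\[
    X(\omega):=L^p(\omega;\Rnn)\times L^q(\omega;\Rnn),
\]
normed by the sum of the two norms. A sequence $z_k$ is bounded, or tends to zero, in $X(\omega)$ exactly when the numbers $\int_\omega e(z_k)\,dx$ do. Elements of $Z$ are identified with constant functions. We denote by $W^{-1,p}(\omega)$ the dual of $W^{1,q}_0(\omega)$, and likewise with $p$ and $q$ exchanged. The operators $\curl$ and $\Div$ act on rows.

\begin{definition}[Div-curl convergence]
A sequence $(F_k,P_k)$ div-curl-converges to $(F,P)$ in $X(\omega)$ if it converges weakly and if $\curl F_k\to\curl F$ in $W^{-1,p}(\omega)$ and $\Div P_k\to\Div P$ in $W^{-1,q}(\omega)$, both strongly.
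\end{definition}

\begin{definition}[Constraint sets]\label{defE}
Let $W^{1,p}_D$ be the space of those $v\in W^{1,p}(\Omega;\R^n)$ whose trace vanishes on $\Gamma_D$. The set $\calE_0$ consists of the pairs $(Du,P)\in X(\Omega)$ such that $u\in W^{1,p}(\Omega;\R^n)$, $u=g_D$ on $\Gamma_D$, and
\begin{equation}\label{eqweak}
    \int_\Omega P\cdot Dv\,dx=\int_\Omega f\cdot v\,dx+\langle h_N,v\rangle
    \qquad\text{for all } v\in W^{1,p}_D .
\end{equation}
The set $\calE$ consists of those $(F,P)\in\calE_0$ for which $PF^T$ is symmetric almost everywhere.
\end{definition}

Equation \eqref{eqweak} is the usual weak form of $\Div P+f=0$ in $\Omega$ and $P\nu=h_N$ on $\Gamma_N$; see Appendix~\ref{appendixbc}.

\begin{definition}[Material data sets]
Given a nonempty local material data set $\Dloc\subseteq Z$, we put
\[
    \calD(\omega):=\{z\in X(\omega): z(x)\in\Dloc \text{ for a.e. } x\in\omega\}.
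\]
\end{definition}

\begin{assumption}[Deviation function]\label{assdev}
The function $V:\Rnn\to[0,\infty)$ is convex with $V(0)=0$, and $V^*$ is its convex conjugate. For some $c>0$ one has $V(\xi)\ge c|\xi|^p$ and $V^*(\xi)\ge c|\xi|^q$ for all $\xi$. We set
\[
    \psi(F,P):=\inf\{V(F-F')+V^*(P-P'):(F',P')\in\Dloc\}.
\]
\end{assumption}

Since $V$ and $V^*$ are finite and convex, $\psi$ is an infimum of continuous functions, hence Borel measurable. Beyond this we only use that
\begin{equation}\label{eqpsi}
    \psi=0 \text{ on }\Dloc
    \qquad\text{and}\qquad
    \psi(\zeta)\ge c\inf_{\zeta'\in\Dloc}e(\zeta-\zeta') \text{ for all }\zeta\in Z.
\end{equation}
Assumptions~\ref{assgeneral} and~\ref{assdev} hold from now on.

\section{Compactness}\label{seccompact}

\begin{definition}[Coercivity]
The set $\Dloc$ is $(p,q)$-coercive if there are $a,b>0$ such that $Q(\zeta)\ge a\,e(\zeta)-b$ for all $\zeta\in\Dloc$.
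\end{definition}

\begin{theorem}[Compactness]\label{theocompact}
Let $\Dloc$ be $(p,q)$-coercive. Let $z_k\in\calE_0$ and $z_k'\in\calD(\Omega)$ be such that $z_k-z_k'$ is bounded in $X(\Omega)$. Then:
\begin{itemize}
\item[i)] Both sequences are bounded and, along a subsequence, $z_k\weakto z$ for some $z\in\calE_0$.
\item[ii)] If $z_k\in\calE$ for all $k$, then $z\in\calE$.
\item[iii)] If $z_k-z_k'\to0$ in $X(\Omega)$, then $z_k'$ div-curl-converges to $z$ along the same subsequence.
\end{itemize}
\end{theorem}

\begin{proof}
i) Write $z_k=(Du_k,P_k)$ as in Definition~\ref{defE}. Testing \eqref{eqweak} for $P_k$ and for $P_1$ with $u_k-u_1\in W^{1,p}_D$ and subtracting, we obtain
\begin{equation}\label{eqwork}
    \int_\Omega Q(z_k-z_1)\,dx=0 .
\end{equation}
For $\zeta=(F,P)\in\Dloc$ and any $\eta=(G,H)\in Z$, coercivity and Young's inequality give
\[
    Q(\zeta+\eta)=Q(\zeta)+F\cdot H+G\cdot P+G\cdot H
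    \ge\frac a2\,e(\zeta)-b-C\,e(\eta),
\]
with $C=C(a,p)$. Take $\zeta=z_k'$ and $\eta=z_k-z_k'-z_1$, so that $\zeta+\eta=z_k-z_1$, and integrate. By \eqref{eqwork},
\[
    \frac a2\int_\Omega e(z_k')\,dx\le b|\Omega|+C\int_\Omega e(z_k-z_k'-z_1)\,dx .
\]
The right-hand side is bounded. Hence so are $z_k'$ and $z_k$.

Since $\calH^{n-1}(\Gamma_D)>0$, Poincar\'e's inequality $\|v\|_{W^{1,p}}\le C\|Dv\|_{L^p}$ holds on $W^{1,p}_D$. Applied to $u_k-u_1$, it bounds $u_k$ in $W^{1,p}$. Along a subsequence, $P_k\weakto P$ in $L^q$, $u_k\weakto u$ in $W^{1,p}$ and, by Rellich's theorem, $u_k\to u$ in $L^p$. The conditions defining $\calE_0$ are affine and continuous in $(u,P)$, so $z:=(Du,P)\in\calE_0$.

ii) Let $A\in\Rnn$ be skew-symmetric and $\theta\in C_c^\infty(\Omega)$. Testing \eqref{eqweak} with $\theta Au_k$ gives
\[
    \int_\Omega\theta\,A\cdot\big(P_k(Du_k)^T\big)\,dx
    =\int_\Omega\big(\theta f\cdot Au_k-P_k\cdot(Au_k\otimes D\theta)\big)\,dx ,
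\]
and the same identity holds for $(u,P)$. The left-hand side is zero for every $k$. The right-hand side passes to the limit, because $u_k$ converges strongly and $P_k$ weakly. Thus $\int_\Omega\theta A\cdot(P(Du)^T)\,dx=0$ for all such $A$ and $\theta$, which means that $z\in\calE$.

iii) All elements $(F,P)$ of $\calE_0$ have $\curl F=0$ and $\Div P=-f$, so $z_k$ div-curl-converges to $z$. Adding a sequence that tends to zero strongly does not affect this convergence.
\end{proof}

\section{Div-curl-closed material data sets}\label{secclosed}

\begin{definition}[Local closedness]\label{defclosed}
The set $\Dloc$ is locally div-curl-closed if it contains every $\zeta\in Z$ that is the div-curl limit of a sequence in $\calD(\omega)$, for some bounded nonempty open set $\omega\subseteq\R^n$.
\end{definition}

It is convenient to express div-curl convergence through a norm. For $w=(F,P)\in X(\omega)$ let
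\[
\begin{split}
    [w]_\omega:={}&\|F\|_{W^{-1,p}(\omega)}+\|\curl F\|_{W^{-1,p}(\omega)}\\
    &+\|P\|_{W^{-1,q}(\omega)}+\|\Div P\|_{W^{-1,q}(\omega)} .
\end{split}
\]

\begin{lemma}\label{lemmanorm}
Let $\omega,\omega'\subseteq\R^n$ be bounded and open, and let $w,w_k\in X(\omega)$.
\begin{itemize}
\item[i)] $[w]_\omega\le C\|w\|_{X(\omega)}$.
\item[ii)] $w_k$ div-curl-converges to $w$ if and only if $w_k$ is bounded in $X(\omega)$ and $[w_k-w]_\omega\to0$.
\item[iii)] If $r>0$ and $x+r\omega'\subseteq\omega$, then $[w(x+r\,\cdot)]_{\omega'}\le C_r[w]_\omega$, where $C_r$ depends only on $r$, $n$ and $p$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion i) is H\"older's inequality. For ii), the embedding of $L^s(\omega)$ into $W^{-1,s}(\omega)$ is compact for $1<s<\infty$, by Rellich's theorem and duality. Hence a bounded sequence in $L^s$ converges weakly if and only if it converges in $W^{-1,s}$. For iii), change variables: a test function $\varphi\in C_c^\infty(\omega')$ becomes $\varphi((\cdot-x)/r)\in C_c^\infty(\omega)$, whose $W^{1,s}$ norm is at most $r^{n/s}\max\{1,1/r\}$ times that of $\varphi$.
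\end{proof}

\begin{proposition}[Local closedness implies global closedness]\label{propclosed}
Let $\Dloc$ be locally div-curl-closed. If $z_k\in\calD(\Omega)$ div-curl-converges to $z$, then $z\in\calD(\Omega)$.
\end{proposition}

\begin{proof}
Let $U:=(0,1)^n$. For $m\in\N$ and $\zeta\in Z$ define
\begin{equation}\label{eqphi}
    \phi_m(\zeta):=\inf_{w\in\calD(U)}\Big(\int_U e(w)\,dy+m\,[w-\zeta]_U\Big).
\end{equation}
The functions $\phi_m$ are nonnegative, Lipschitz continuous, and nondecreasing in $m$. Moreover,
\begin{equation}\label{eqdetect}
    \sup_m\phi_m(\zeta)<\infty\quad\Longrightarrow\quad\zeta\in\Dloc .
\end{equation}
Indeed, choose $w_m\in\calD(U)$ attaining the infimum in \eqref{eqphi} up to an error $1$. If the supremum is finite, then $w_m$ is bounded in $X(U)$ and $[w_m-\zeta]_U=O(1/m)$. So $w_m$ div-curl-converges to $\zeta$, and Definition~\ref{defclosed} applies.

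Let $M:=\sup_k\int_\Omega e(z_k)\,dx<\infty$. Fix an open set $\omega$ with $\overline\omega\subseteq\Omega$, and let $r>0$ be so small that $\omega+rU\subseteq\Omega$. For $x\in\omega$ we use $w=z_k(x+r\,\cdot)$ as a competitor for $\phi_m(z(x))$. The triangle inequality and Lemma~\ref{lemmanorm} give
\[
\begin{split}
    \phi_m(z(x))\le{}&\int_U e(z_k(x+ry))\,dy+mC_r[z_k-z]_\Omega\\
    &+mC\,\|z(x+r\,\cdot)-z(x)\|_{X(U)} .
\end{split}
\]
Integrate over $x\in\omega$. Using Fubini's theorem in the first term, and H\"older's inequality followed by Fubini's theorem in the third, we get
\[
\begin{split}
    \int_\omega\phi_m(z(x))\,dx\le{}& M+mC_r|\omega|\,[z_k-z]_\Omega\\
    &+mC'\sup_{y\in U}\|z(\cdot+ry)-z\|_{X(\omega)} ,
\end{split}
\]
with $C'$ independent of $k$, $r$ and $m$. Letting $k\to\infty$ removes the second term. Letting $r\to0$ then removes the third, since translations are continuous in $L^p$ and $L^q$. Finally, as $m\to\infty$, monotone convergence yields
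\[
    \int_\omega\sup_m\phi_m(z(x))\,dx\le M .
\]
By \eqref{eqdetect}, $z(x)\in\Dloc$ for almost every $x\in\omega$. Since $\omega$ was arbitrary, $z\in\calD(\Omega)$.
\end{proof}

\begin{remark}
The converse, which is not needed below, is immediate. If $w_k\in\calD(\omega)$ div-curl-converges to a constant and $x+r\Omega\subseteq\omega$, then by Lemma~\ref{lemmanorm} so does $w_k(x+r\,\cdot)\in\calD(\Omega)$. This recovers the full equivalence in \cite[Prop.~4.4]{CMO20}.
\end{remark}

\section{Existence of minimizers}\label{secexistence}

Let $J(z):=\int_\Omega\psi(z(x))\,dx$ for $z\in\calE$ and $J(z):=\infty$ otherwise, so that \eqref{eqproblem} is the problem of minimizing $J$ over $X(\Omega)$.

\begin{definition}[Strong solution]
A strong solution is an element of $\calE\cap\calD(\Omega)$.
\end{definition}

\begin{theorem}[Conti, M\"uller and Ortiz]\label{theoexistence}
Suppose that the nonempty set $\Dloc$ is $(p,q)$-coercive and locally div-curl-closed, and that $\inf J=0$. Then $J$ has a minimizer in $\calE$ which is a strong solution. In fact, every minimizing sequence has a subsequence converging weakly to such a minimizer.
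\end{theorem}

\begin{proof}
Let $z_k\in\calE$ with $\infty>J(z_k)\to0$, and let $\zeta_1,\zeta_2,\dots$ be a dense sequence in $\Dloc$. Define $z_k'(x)$ as the first $\zeta_i$ such that
\[
    c\,e(z_k(x)-\zeta_i)<\psi(z_k(x))+1/k ;
\]
there is one by \eqref{eqpsi}. Then $z_k'$ is measurable and
\[
    c\int_\Omega e(z_k-z_k')\,dx\le J(z_k)+|\Omega|/k\to0 .
\]
Thus $z_k'\in\calD(\Omega)$ and $z_k-z_k'\to0$ in $X(\Omega)$. By Theorem~\ref{theocompact}, along a subsequence $z_k\weakto z\in\calE$ and $z_k'$ div-curl-converges to $z$. By Proposition~\ref{propclosed}, $z\in\calD(\Omega)$. Hence $z$ is a strong solution, and $J(z)=0$ by \eqref{eqpsi}.
\end{proof}

If $\Dloc$ is the graph of a map $T:\Rnn\to\Rnn$, then $z=(Du,T(Du))$, and $u$ is a classical solution in the sense of \cite[Def.~5.1]{CMO20}.

\appendix
\section{Boundary conditions}\label{appendixbc}

We check that Definition~\ref{defE} describes the same sets as \cite{CMO20}. There, equilibrium means that $\Div P+f=0$ and that $\langle P\nu-h_N,\varphi\rangle=0$ for every $\varphi\in W^{1/q,p}(\partial\Omega;\R^n)$ vanishing almost everywhere outside $\Gamma_N$. The normal trace $P\nu$ is characterized by Green's formula
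\[
    \langle P\nu,v\rangle=\int_\Omega(P\cdot Dv+v\cdot\Div P)\,dx ,
    \qquad v\in W^{1,p}(\Omega;\R^n).
\]
The sets $\partial\Omega\setminus\Gamma_N$ and $\Gamma_D$ differ by a null set. (The condition $\overline\Gamma_D\cup\overline\Gamma_N=\partial\Omega$ is misprinted with an intersection in \cite[Assumption~2.1]{CMO20}.) The admissible $\varphi$ are therefore exactly the traces of elements of $W^{1,p}_D$, and Green's formula gives \eqref{eqweak}. Conversely, \eqref{eqweak} with compactly supported $v$ gives $\Div P+f=0$, and Green's formula then gives the condition on $\Gamma_N$.

\end{document}
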